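\documentclass[11pt, reqno]{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\qm}{q_{\mathrm{min}}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sump}{\sideset{}{'}\sum}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Expected value of the smallest denominator: a short proof]{Expected value of the smallest denominator\\ in a random interval: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 11J83, 11B57}

\begin{abstract}
Chen and Haynes showed that the smallest denominator of a fraction in a random interval of length $\delta$ has expected value $(16/\pi^2)\delta^{-1/2}+O(\log^2\delta)$. We give a short, self-contained proof, with the same error term, in which the main term comes from a sum of consecutive squares.
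\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}
The gaps between Farey fractions are a classical subject, and their limiting distribution was found by Hall \cite{Hall} in 1970. That distribution is given by a rather intricate piecewise formula. The large gaps become much easier to count, however, if the Farey sequences of all orders are taken together. In this note we apply this observation to a problem which arose in numerical work of Sander and Meiss \cite{SM}.

Fix $\delta\in(0,1)$, let $x$ be uniformly distributed in $[0,1)$, and put
\[
\qm(x)=\min\left\{q\in\N~:~p/q\in(x-\delta/2,x+\delta/2)\text{ for some }p\in\Z\right\}.
\]
Our aim is a simpler proof of the following theorem of Chen and Haynes \cite{CH}.

\begin{theorem}\label{thm.EV}
For $0<\delta\le 1/2$,
\[
\EE[\qm]=\frac{16}{\pi^2}\,\delta^{-1/2}+O\left(\log^2\delta\right).
\]
\end{theorem}

The proof in \cite{CH} first determines the probability mass function of $\qm$ by distinguishing five cases. After M\"obius inversion the mean is divided into three double sums, each of these is estimated in two ranges, and the constant emerges from a cancellation involving four logarithmic integrals. Marklof \cite{Mark} later recovered the main term, without an error estimate, as a special case of a theorem on general moments in any dimension. His argument uses equidistribution in the space of lattices and a computation of Kargaev and Zhigljavsky \cite{KZ}. Balazard and Martin \cite{BM} took Theorem \ref{thm.EV} as an input in proving its discrete analogue, which had been conjectured by Kruyswijk and Meijer \cite{KM}.

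We will bypass the probability mass function and work from an exact formula for the mean. For $y\ge 1$ define
\[
N(y)=\sump_{ab\le y^2}\min\{a,b\},
\]
where the prime restricts the sum to ordered pairs of coprime positive integers. By Lemma \ref{lem.Farey} below, this is the total number of gaps of length at least $y^{-2}$ in the Farey sequences of orders $1,2,3,\ldots$.

\begin{theorem}\label{thm.Exact}
For $0<\delta<1$,
\[
\EE[\qm]=1+\sump_{ab\le 1/\delta}\min\{a,b\}\left(\frac{1}{ab}-\delta\right)
=1+2\int_1^{\delta^{-1/2}}\frac{N(y)}{y^3}\dd y.
\]
\end{theorem}

Without the coprimality condition, $N(y)$ would be approximately $2\sum_{m\le y}(y^2-m^2)$, or $\frac43y^3$. Coprimality contributes a factor $1/\zeta(2)$, and so the constant in Theorem \ref{thm.EV} appears directly as the product $2\cdot\frac43\cdot\frac{6}{\pi^2}$.

The ingredients of the first equality in Theorem \ref{thm.Exact} are known, and the closest earlier work is \cite{BM}. Following Stewart \cite{Stew}, Balazard and Martin write the mean as a sum of tail probabilities and describe these by Farey gaps \cite[Section 4]{BM}; the latter description is also the starting point of \cite{Mark}. The weight $\min\{a,b\}$ arises in \cite[Section 6]{BM}, by the same interchange of summation as below, in bounding the effect of the endpoints in the discrete problem. M\"obius inversion is used here just as in \cite{CH}. Our contribution is to evaluate the mean itself by way of $N(y)$, which removes the case analysis, the splitting of ranges, and the logarithmic integrals.

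Section \ref{sec.Prelims} fixes notation and proves the one fact about Farey fractions that we need. Theorem \ref{thm.Exact} is proved in Section \ref{sec.Tail}, and Theorem \ref{thm.EV} is deduced from it in Section \ref{sec.EV}.

\section{Preliminary results}\label{sec.Prelims}

\noindent{\bf Notation:} The letters $a,b,d,m$ denote positive integers, $\mu$ is the M\"obius function, and $t_+=\max\{t,0\}$. A primed sum always runs over ordered pairs $(a,b)$ with $\gcd(a,b)=1$. All implied constants are absolute.

For $n\ge 1$ let $\cF_n$ be the set of reduced fractions in $[0,1]$ with denominator at most $n$. A \emph{gap} of $\cF_n$ is an open interval between two consecutive elements. It has \emph{type} $(a,b)$ if its left and right endpoints have denominators $a$ and $b$. The next lemma and its proof are classical (cf.\ \cite[Chapter III]{HW}).

\begin{lemma}\label{lem.Farey}
The types of the gaps of $\cF_n$ are the coprime pairs $(a,b)$ with
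\[
\max\{a,b\}\le n<a+b,
\]
each occurring once. A gap of type $(a,b)$ has length $1/(ab)$.
\end{lemma}

\begin{proof}
Let $r/a\in[0,1)$ be reduced, with $a\le n$. Let $b$ be the unique integer in $(n-a,n]$ with $rb\equiv-1 \pmod a$, and put $s=(rb+1)/a$. Then $s/b$ is reduced and $s/b=r/a+1/(ab)\le 1$, so $s/b\in\cF_n$. Any fraction $p/q$ strictly between $r/a$ and $s/b$ has
\[
q=a(sq-bp)+b(ap-rq)\ge a+b>n.
\]
Hence the gap beginning at $r/a$ has type $(a,b)$ and length $1/(ab)$. As $r$ runs through the reduced residues modulo $a$, the number $b$ runs once through the integers in $(n-a,n]$ which are coprime to $a$.
\end{proof}

\section{Tail probabilities of $\qm$}\label{sec.Tail}
Here we prove Theorem \ref{thm.Exact}. For $n\ge 1$, we have $\qm(x)>n$ exactly when $(x-\delta/2,x+\delta/2)$ is contained in a gap of $\cF_n$. For a given gap of length $\ell$, this happens with probability $(\ell-\delta)_+$. The gaps are disjoint, so Lemma \ref{lem.Farey} gives
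\begin{equation}\label{eqn.Tail}
\PP(\qm>n)=\sump_{\max\{a,b\}\le n<a+b}\left(\frac1{ab}-\delta\right)_+ .
\end{equation}
Each coprime pair $(a,b)$ occurs here for $a+b-\max\{a,b\}=\min\{a,b\}$ values of $n$. Since $\PP(\qm>0)=1$, it follows that
\[
\EE[\qm]=\sum_{n\ge 0}\PP(\qm>n)=1+\sump_{ab\le 1/\delta}\min\{a,b\}\left(\frac1{ab}-\delta\right).
\]
This is the first equality of the theorem. The second follows on substituting
\[
\frac1{ab}-\delta=2\int_{\sqrt{ab}}^{\delta^{-1/2}}\frac{\mathrm{d}y}{y^3}
\]
and moving the finite sum inside the integral. \qed

\section{Expected value of $\qm$}\label{sec.EV}
We now prove Theorem \ref{thm.EV}. Let $y\ge 1$, and let $M(y)$ be the sum of $\min\{a,b\}$ over all pairs with $ab\le y^2$, coprime or not. The minimum $m$ of such a pair is at most $y$. The pairs with a given minimum $m\le y$ are $(m,m)$, together with $(m,b)$ and $(b,m)$ for $m<b\le y^2/m$, and there are $2(y^2/m-m)+O(1)$ of them. Therefore
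\[
M(y)=\sum_{m\le y}\left(2y^2-2m^2+O(m)\right)=\frac43y^3+O(y^2).
\]
The pairs in which $d$ divides both $a$ and $b$ contribute $d\,M(y/d)$ to $M(y)$ if $d\le y$, and nothing otherwise. Detecting coprimality with $\sum_{d\mid\gcd(a,b)}\mu(d)$, we obtain
\[
N(y)=\sum_{d\le y}\mu(d)\,d\,M(y/d)
=\frac43y^3\sum_{d\le y}\frac{\mu(d)}{d^2}+O\Bigg(y^2\sum_{d\le y}\frac1d\Bigg).
\]
Since $\sum_{d\le y}\mu(d)/d^2=6/\pi^2+O(1/y)$, this shows that
\[
N(y)=\frac{8}{\pi^2}y^3+O\left(y^2\log (2y)\right).
\]
By Theorem \ref{thm.Exact}, for $0<\delta\le 1/2$ we conclude that
\[
\EE[\qm]=1+\int_1^{\delta^{-1/2}}\left(\frac{16}{\pi^2}+O\left(\frac{\log (2y)}{y}\right)\right)\mathrm{d}y
=\frac{16}{\pi^2}\,\delta^{-1/2}+O\left(\log^2\delta\right),
\]
which is Theorem \ref{thm.EV}. \qed

\end{document}
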